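\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Nul}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Normal holonomy in arbitrary signature]{Normal holonomy of complex submanifolds in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

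\begin{abstract}
We prove a Berger type theorem for the normal holonomy of complex submanifolds of complex space forms, with no restriction on the signature of the ambient space, of the submanifold, or of the normal bundle. Let $M\subset\C^{r,s}$ be a complex submanifold which is not a cylinder and whose normal holonomy is irreducible. Then this group contains the special unitary group of the normal space, or else $M$ is an open part of a variety of matrices of bounded rank or of the cone over the complex Cayley plane. The same alternative holds in the non-flat space forms, and for $\C P^n$ and $\C H^n$ it gives back the known theorems. By contrast, every connected irreducible unitary group is the normal holonomy of some cylinder. The proof uses neither positivity nor holonomy tubes. It rests on an algebra generated by shape operators taken at different points.
\end{abstract}

\maketitle

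\section{Introduction}

The normal holonomy theorem of Olmos \cite{O} identifies the non-trivial part of the restricted normal holonomy of a Euclidean submanifold with the isotropy representation of a Riemannian symmetric space (see \cite{BCO} for the theory built on it). For complex submanifolds much more is known. Alekseevsky and Di Scala \cite{AD} extended the theorem to $\C P^n$ and $\C H^n$. Console, Di Scala and Olmos \cite{CDO} proved an analogue of Berger's theorem \cite{B}: a full and complete complex submanifold of $\C P^n$ with non-transitive normal holonomy is one of the homogeneous submanifolds studied in \cite{CD}. Di Scala and Vittone \cite{DV} removed completeness, and found that the further examples with irreducible holonomy are the characteristic varieties of Mok \cite{M}. Recently, Casta\~neda-Montoya and Olmos \cite{CO} showed that $\C H^n$ has no full non-transitive example with zero index of relative nullity. They argue on a lift to $\C^{n,1}$, and they point to indefinite signature as the setting in which the theory should be carried further.

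In that setting the usual tools break down. The adapted normal curvature tensor may vanish although the normal bundle is not flat, shape operators need not be diagonalizable, and holonomy tubes degenerate. The available results \cite{OW,La,CO} all assume that the submanifold is Riemannian, at least in the directions that carry normal curvature. In this article we prove the Berger type theorem for complex submanifolds with no assumption of this kind, and with none on the relative nullity.

A complex submanifold $M$ of $\C^{r,s}$ will always be connected, of positive dimension and codimension, with non-degenerate induced metric. Its restricted normal holonomy group $\Phi$ lies in the unitary group $U(a,b)$ of a normal space. \emph{Irreducible} always means irreducible over $\C$. We call $M$ a \emph{cylinder} if some non-zero vector is tangent to $M$ at every point.

The examples come from the following cones $X_0\subset V$, where $k\geq1$. The last two columns give the normal space $N$ at a smooth point and a subalgebra $\h\subset\mathfrak{gl}(N)$.
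\begin{equation}\label{table}
\begin{array}{c|l|l|l|l}
 & V & X_0 & N & \h\\ \hline
\mathrm{I} & \C^{k+p}\otimes\C^{k+q} & \text{rank}\leq k & \C^p\otimes\C^q,\ p,q\geq2 & \mathfrak{gl}_p+\mathfrak{gl}_q\\
\mathrm{II} & S^2\C^{k+p} & \text{rank}\leq k & S^2\C^p,\ p\geq2 & \mathfrak{gl}_p\\
\mathrm{III} & \Lambda^2\C^{k+p},\ k\text{ even} & \text{rank}\leq k & \Lambda^2\C^p,\ p\geq4 & \mathfrak{gl}_p\\
\mathrm{IV} & \C^{27} & \text{rank}\leq1 & \C^{10} & \mathfrak{co}_{10}
\end{array}
\end{equation}
In type IV, $V$ is the complex exceptional Jordan algebra and $X_0$ is the cone over the complex Cayley plane. The Lie algebra $\mathfrak s$ of the linear group preserving $X_0$ is the image of $\mathfrak{gl}_{k+p}\oplus\mathfrak{gl}_{k+q}$, of $\mathfrak{gl}_{k+p}$, or of $\C\oplus\mathfrak e_6$. A non-degenerate Hermitian form on $V$ is called \emph{admissible} if $\mathfrak s$ is closed under taking adjoints. The admissible forms are read off from the real forms of $\mathfrak s$. Up to a real factor and a change of basis, they are the forms $h_1\otimes h_2$, $S^2h$ and $\Lambda^2h$ induced by Hermitian forms of any signature, the form $\operatorname{trace}(Z\overline W)$ on square matrices, and three forms on $\C^{27}$, of signatures $(27,0)$, $(16,11)$ and $(15,12)$. With such a form, $V$ is the isotropy representation of a pseudo-Hermitian symmetric space.

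\begin{theorem}\label{thm:main}
Let $M$ be a complex submanifold of $\C^{r,s}$ which is not a cylinder, and assume that $\Phi$ is irreducible. Then exactly one of the following holds.
\begin{enumerate}
\item $\Phi=U(a,b)$, or $\Phi=SU(a,b)$ and $M$ is Ricci-flat.
\item After a translation, $\C^{r,s}$ is isometric to one of the spaces $V$ of \eqref{table} with an admissible form, $M$ is an open part of $X_0$, and the Lie algebra of $\Phi$ is a real form of $\h$.
\end{enumerate}
Conversely, for each entry of \eqref{table} and each admissible form, the metric is non-degenerate on a dense open subset of $X_0$, and there the normal holonomy algebra is a real form of $\h$.
\end{theorem}

For a full submanifold which is not a cylinder, $\Phi$ is irreducible if and only if the Levi-Civita holonomy is (Proposition \ref{prop:dual}). So the hypothesis is that of Berger's theorem. The symplectic groups, which appear in Berger's list, do not appear here.

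The non-flat complex space forms are, up to a non-zero scale factor, the manifolds $P^+(\C^{r,s})$ of positive lines. One gets $\C P^n$ for $(r,s)=(n+1,0)$ and $\C H^n$ for $(r,s)=(1,n)$. A submanifold of $P^+(\C^{r,s})$ is a \emph{cone} if its projective tangent spaces have a common point, which need not be a positive line.

\begin{theorem}\label{thm:proj}
Let $\bar M$ be a complex submanifold of $P^+(\C^{r,s})$ which is not a cone. If its restricted normal holonomy group is irreducible and does not contain $SU(a,b)$, then $\bar M$ is an open part of $P(X_0)$ for an entry of \eqref{table} with an admissible form. If moreover the index of relative nullity is zero, then $P(X_0)$ is a Segre variety, a quadratic Veronese variety, a Grassmannian of $2$-planes, or the complex Cayley plane.
\end{theorem}

For definite forms this is the classification of \cite{CDO,DV}. No admissible form has signature $(1,n)$, and this explains the theorem of \cite{CO}; see Remark \ref{rem:CH}.

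In definite signature a cylinder just splits off a flat factor. In general cylinders cannot be allowed in Theorem \ref{thm:main}, because of the following result.

\begin{theorem}\label{thm:cyl}
Every connected irreducible Lie subgroup of $U(a,b)$ is the restricted normal holonomy group of a cylinder in some $\C^{r,s}$.
\end{theorem}

Two questions are left open. We do not decide whether $SU(a,b)$ actually occurs in Theorem \ref{thm:main}(1). And, as in Berger's theorem, we do not classify groups that are only weakly irreducible. Irreducibility can, however, be dispensed with when $M$ is full and its metric is definite (Remark \ref{rem:definite}).

Following Calabi \cite{C}, we treat a point of $M$ and its conjugate as independent variables. Parallel transport then becomes a composition of linear projections along chains of points, similar to the chains that define the Segre sets of CR geometry \cite{BER}. We multiply shape operators along such chains. Products at a single point may all be nilpotent, but long products along chains are non-zero unless $M$ is a cylinder. This forces the holonomy algebra to have a non-zero prolongation, a condition familiar from the study of affine holonomy \cite{MS}. In the non-transitive case it also determines the second fundamental form, and the equations of $M$ then follow from a linear differential system. Our argument is independent of the rigidity theorems for fundamental forms in projective geometry \cite{L,HY}, but it is related to them. In particular, Clifford modules appear as they do in \cite{L}.

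Section 2 collects facts on prolongations and on certain small representations. Section 3 introduces dual pairs and proves Theorem \ref{thm:cyl}. Section 4 studies chains and restricts the possible holonomy algebras. Section 5 finds the equations of the submanifold, and ends with the proofs of Theorems \ref{thm:main} and \ref{thm:proj}.

\section{Preliminaries and basic facts}

Vector spaces are complex and finite-dimensional. We write $\la\,,\,\ra$ for the duality pairing, $W^\circ$ for the annihilator of a subspace, and $C^\top$ for the transpose of a linear map. The letters $\eta$ and $\xi$ denote elements of a space $N$ and of its dual $N^*$, respectively. For a subalgebra $\h\subset\mathfrak{gl}(N)$ put
\[
\h^\perp=\Big\{\sum\xi_i\otimes\eta_i:\ \sum\la\xi_i,x\eta_i\ra=0\text{ for all }x\in\h\Big\}\subset N^*\otimes N.
\]

\subsection{Relative nullity}
Let $X$ be a complex submanifold of a vector space $V$, with tangent spaces $T_x$. The second fundamental form $\alpha_x:S^2T_x\to V/T_x$ and its radical $\Nul_x$, the \emph{nullity}, are defined without a metric. Where $\dim\Nul_x$ is locally constant, $\Nul$ is integrable, its leaves are open parts of affine subspaces, and $T_x$ is constant along each leaf \cite{GH}. By analyticity, an open part of $X$ is a cylinder only if $X$ is.

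\subsection{Prolongations}
The first prolongation $\h^{(1)}$ of $\h\subset\mathfrak{gl}(N)$ is the space of symmetric bilinear maps $\theta:N\times N\to N$ with $\theta(\eta,\cdot)\in\h$ for all $\eta$. We use the classical theorem of Cartan and Kobayashi--Nagano \cite{KNa}; see also \cite{MS}.

\begin{theorem}\label{thm:cartan}
Let $\h\subset\mathfrak{gl}(N)$ be irreducible with $\h^{(1)}\neq0$. Then $\h$ is $\mathfrak{gl}(N)$, $\mathfrak{sl}(N)$, $\mathfrak{sp}(N)$ or $\mathfrak{csp}(N)$, or it is the degree zero part of a simple Lie algebra $\g=N^*\oplus\h\oplus N$, graded in degrees $-1,0,1$, from the following list:
\[
\begin{array}{c|cccccc}
\g&\mathfrak{sl}_{p+q}&\mathfrak{sp}_{2p}&\mathfrak{so}_{2p}&\mathfrak{so}_{n+2}&\mathfrak e_6&\mathfrak e_7\\ \hline
N&\C^p\otimes\C^q&S^2\C^p&\Lambda^2\C^p&\C^n&\C^{16}&\C^{27}\\
&p,q\geq2&p\geq2&p\geq5&n\geq5&&
\end{array}
\]
In the latter case $\h^{(1)}$ consists of the maps $(\eta,\eta')\mapsto[[\eta,\xi],\eta']$ with $\xi\in N^*$, and likewise with $N$ and $N^*$ exchanged.
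\end{theorem}

We say that the algebras $\h$ of this list are of \emph{graded type}. We identify the degree $-1$ part with $N^*$ by the invariant form for which long roots have squared length $2$. Then $\h^\perp$ is the kernel of the bracket $N^*\otimes N\to\h$. Put $\{\xi\eta\xi'\}=[[\xi,\eta],\xi']$ and $\{\eta\xi\eta'\}=[[\eta,\xi],\eta']$. Highest weight vectors of the $\h$-modules $N$ and $N^*$ are long root vectors. So, for $\xi$ and $\eta$ in their orbits,
\begin{equation}\label{eq:rankone}
\{\xi\eta\xi\}=2\la\xi,\eta\ra\xi,\qquad\{\eta\xi\eta\}=2\la\xi,\eta\ra\eta .
\end{equation}

\subsection{Short modules}\label{sec:short}
Let $\h$ be of graded type. A $\g$-module $(\E,\rho)$ is called \emph{short} if it has no trivial summand and $\rho(\eta)\rho(\eta')=0$ for all $\eta,\eta'\in N$. Equivalently, the grading element has exactly two eigenvalues on each irreducible summand. Then $\E=\E_+\oplus\E_-$, where
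\[
\E_+=\rho(N)\E_-=\ker\rho(N),\qquad\E_-=\rho(N^*)\E_+=\ker\rho(N^*).
\]
The irreducible short modules were listed by Satake \cite{S}, and are easily found from their highest weights. They are the standard module and its dual for $\mathfrak{sl}_{p+q}$, the standard module for $\mathfrak{sp}_{2p}$ and $\mathfrak{so}_{2p}$, and the spin or half-spin modules for $\mathfrak{so}_{n+2}$. There are none for $\mathfrak e_6$ and $\mathfrak e_7$.

\begin{lemma}\label{lem:short}
Let $\E$ and $\E'$ be short modules.
\begin{enumerate}
\item A linear map $\E\to\E'$ which takes $\E_\pm$ to $\E'_\pm$ and commutes with $\rho(N)$, or with $\rho(N^*)$, is a homomorphism.
\item $\E_+$ is spanned by vectors each of which is annihilated by some $\xi\neq0$.
\item If $C$ is an endomorphism of $\E$ and $\rho(\xi)C=0$ for some $\xi\neq0$, then $C=0$.
\end{enumerate}
The same holds with $N$ and $N^*$, and $\E_+$ and $\E_-$, exchanged.
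\end{lemma}

\begin{proof}
(1) We may take $\E$ and $\E'$ irreducible. The grading element has three eigenvalues on $\operatorname{Hom}(\E,\E')$, and our map belongs to the middle one. If it is annihilated by $N$, or by $N^*$, it lies in a sum of irreducible submodules with at most two eigenvalues. These are trivial or short. By the list above, the centre of the simply connected group acts on $\operatorname{Hom}(\E,\E')$ by a character different from that of every short module. So the submodules are trivial.

(2) In each case of Theorem \ref{thm:cartan} there are non-zero $\xi,\eta$ with $[\xi,\eta]=0$, and then $\rho(\xi)\rho(\eta)=0$. The vectors $\eta$ occurring in such pairs span $N$, by irreducibility. The corresponding spaces $\rho(\eta)\E_-$ therefore span $\E_+$.

(3) The image of $C$ is a submodule on which the simple algebra $\g$ does not act faithfully. It is therefore trivial, hence zero.
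\end{proof}

\section{The dual pair of a complex submanifold}

\begin{defi}
A \emph{dual pair} consists of connected complex submanifolds $X\subset V$ and $Y\subset V^*$ such that
\[
V=T_x\oplus N^y\qquad\text{for all }x\in X,\ y\in Y.
\]
Here $T_x$ and $T^y$ are the tangent spaces and $N^y=(T^y)^\circ$. We work locally and shrink $X$ and $Y$ when needed.
\end{defi}

Projecting the flat connection of $V$ gives holomorphic connections on the bundles $T_x$ and $N^y$ over $X\times Y$, the \emph{tangent} and the \emph{normal} connection. A normal section is parallel along $X\times\{y\}$ if it is constant, and along $\{x\}\times Y$ if its class in $V/T_x$ is constant. The \emph{holonomy} of the pair is that of the normal connection.

Let $M\subset V=\C^{r,s}$ be a complex submanifold, and let $\flat:V\to V^*$ be the antilinear isomorphism given by the Hermitian form. If $X$ is a small open part of $M$, then $(X,X^\flat)$ is a dual pair. The diagonal $\{(x,x^\flat)\}$ is totally real of maximal dimension, and on it the two connections are the Levi-Civita and the normal connection of $M$. The holonomy algebra of an analytic connection is spanned by the curvature and its covariant derivatives at any one point \cite[II.10]{KN}. Hence \emph{the holonomy algebra of $(X,X^\flat)$ is the complexification of the Lie algebra of $\Phi$}, and likewise for the tangent connection.

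\subsection{Graph coordinates}
Fix a base point $(x_0,y_0)$ and put $T=T_{x_0}$, $N=N^{y_0}$. Then $V=T\oplus N$ and $V^*=T^*\oplus N^*$. Near the base point,
\[
X=x_0+\{(t,f(t))\},\qquad Y=y_0+\{(t',g(t'))\},
\]
where $f:T\to N$ and $g:T^*\to N^*$ vanish to second order at $0$. The second fundamental forms at the base point give symmetric maps, the \emph{shape operators},
\[
A_\xi=\la\xi,f''(0)\ra:T\to T^*,\qquad B_\eta=\la g''(0),\eta\ra:T^*\to T .
\]
We denote the nullities of $X$ and $Y$ by $\Nul_x$ and $\Nul^y$. Put
\begin{equation}\label{eq:tau}
\tau(t,t')=1+df_t\circ dg_{t'}^\top\in GL(N).
\end{equation}

\begin{lemma}\label{lem:graph}
The maps $\tau(t,t')$ belong to the holonomy group, and every closed subgroup of $GL(N)$ containing all of them contains the holonomy group. If $\h$ contains the holonomy algebra and $\sum\xi_i\otimes\eta_i\in\h^\perp$, then
\begin{gather}
\sum B_{\eta_i}\,df_t^\top\xi_i=0,\qquad\sum A_{\xi_i}\,dg_{t'}^\top\eta_i=0,\label{eq:linear}\\
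\sum B_{\eta_i}A_{\xi_i}=0,\qquad\sum A_{\xi_i}B_{\eta_i}=0.\label{eq:ricci}
\end{gather}
\end{lemma}

\begin{proof}
Let $x,y$ have coordinates $t,t'$. Then $N^y=\{(-dg_{t'}^\top\eta,\eta):\eta\in N\}$. It follows that $\tau(t,t')$ is the composition
\[
N^{y_0}\to V/T_{x_0}\to N^y\to V/T_x\to N^{y_0},
\]
which is the parallel transport around a rectangle. In the above trivialization of $N^y$ the normal connection is $d+\tau^{-1}d_{t'}\tau$. This gives the first assertion. Since $\tau(t,0)=\tau(0,t')=1$, the derivatives of $\tau$ with respect to $t'$ at $t'=0$, and with respect to $t$ at $t=0$, lie in $\h$. This is \eqref{eq:linear}. Differentiating once more gives \eqref{eq:ricci}.
\end{proof}

\subsection{Irreducibility}
The next result is related to Di Scala's theorem \cite{D} that a complex submanifold of $\C^n$ which is intrinsically a product is also extrinsically one.

\begin{prop}\label{prop:dual}
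Let $M\subset\C^{r,s}$ be full and not a cylinder. Then its restricted normal holonomy is irreducible if and only if its restricted Levi-Civita holonomy is.
\end{prop}

\begin{proof}
Fullness gives $\sum_xT_x=V$ and $\bigcap_yN^y=0$. Since $M$ is not a cylinder, $\bigcap_xT_x=0$ and $\sum_yN^y=V$.

A parallel normal subbundle is a family of subspaces $L^y\subset N^y$ whose image in $V/T_x$ is independent of $y$. The space $W=\sum_yL^y$ has that same image, so
\begin{equation}\label{eq:W}
W=(W\cap T_x)\oplus L^y\qquad\text{for all }x,y.
\end{equation}
Thus $W\cap T_x$ has the same image in $V/N^y$ as $W$, and it is a parallel tangent subbundle. If it is zero, then $W\subset\bigcap N^y=0$. If it equals $T_x$, then $W=V$. So a non-zero proper parallel normal subbundle yields such a tangent subbundle. For the converse, exchange the roles of $T_x$ and $N^y$.
\end{proof}

\begin{rem}\label{rem:definite}
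Let $M$ be full, and suppose that $TM$ is locally an orthogonal sum of irreducible parallel subbundles $K_i$, as happens if the metric of $M$ is definite. Let $W_i$ be the span of the fibres of $K_i$. By the tangent version of \eqref{eq:W}, the $W_i$ are mutually orthogonal, and by fullness their sum is $V$. So $M$ is locally a product of full submanifolds of the $W_i$. Each factor is either open in $W_i$ or satisfies the hypotheses of Theorem \ref{thm:main}.
\end{rem}

\subsection{Cylinders}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Let $N=\C^{a,b}$ and let $\h$ be the complexified Lie algebra of the given group. It is closed under the adjoint $\dagger$. By irreducibility, $\h=[\h,\h]\oplus\epsilon\,\C\,\mathrm{Id}$ with $[\h,\h]$ semisimple and $\epsilon\in\{0,1\}$. Choose nilpotent elements $e_1,\dots,e_m$ spanning $[\h,\h]$ over $\mathbb R$, and put
\[
P(\lambda_0,\dots,\lambda_m)=(1+\epsilon\lambda_0)\,e^{\lambda_1e_1}\cdots e^{\lambda_me_m}\,e^{\lambda_me_m^\dagger}\cdots e^{\lambda_1e_1^\dagger}.
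\]
This is a polynomial, self-adjoint for real $\lambda$. So $P=1+\sum_{I\neq0}\lambda^Ic_I$ with $c_I=c_I^\dagger$. Let $F_I=N/\ker c_I$, with the Hermitian form defined by $c_I$. The map $Z_I:F_I\to N$ induced by $c_I$ satisfies $Z_IZ_I^\dagger=c_I$. Put $F=\bigoplus F_I$ and $Z(z)=\sum z^IZ_I:F\to N$. Let $M$ be a neighbourhood of $0$ in
\[
\{(z,z^*,w,Z(z)w)\}\subset(\C^{m+1}\oplus\C^{m+1})\oplus F\oplus N,
\]
where the two copies of $\C^{m+1}$ are isotropic and dual to each other. This is a cylinder in the $z^*$-directions.

Since $f=Z(z)w$ does not depend on $z^*$, its $z$-derivatives drop out of \eqref{eq:tau}. Therefore
\[
\tau=1+Z(z)Z(z')^\dagger=P(z_0\bar z_0',\dots,z_m\bar z_m').
\]
By Lemma \ref{lem:graph}, the holonomy algebra of the pair lies in $\h$ and contains $\epsilon\,\mathrm{Id}$ and all $e_j+e_j^\dagger$. These elements span $\h$.
\end{proof}

\section{Chains and the algebra of shape operators}

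From now on $(X,Y)$ is a dual pair in which neither $X$ nor $Y$ is a cylinder, and $\h\subset\mathfrak{gl}(N)$ is a subalgebra containing its holonomy algebra.

Let $\A=\bigoplus_{n\geq1}\A_n$ be the graded associative algebra generated by letters $\psi_\xi$ and $\psi_\eta$, linear in $\xi\in N^*$ and $\eta\in N$, with the relations
\[
\psi_\xi\psi_{\xi'}=\psi_\eta\psi_{\eta'}=0,\qquad\sum\psi_{\xi_i}\psi_{\eta_i}=\sum\psi_{\eta_i}\psi_{\xi_i}=0\quad\text{for }\sum\xi_i\otimes\eta_i\in\h^\perp .
\]
It is spanned by the words in which the two kinds of letters alternate.

A \emph{chain} is a sequence $z_1,\dots,z_n$ of points lying alternately in $X$ and $Y$. Let $T_i$ be the tangent space at $z_i$, and put $T_{n+1}=T_n^*$. The duality identifies $T_i^*$ with $T_{i+1}$. Each $z_i$ has a normal space, $V/T_x$ or $N^y$, and consecutive ones are identified by the projection $N^y\to V/T_x$. We identify one of them, hence all, with $N$ by a parallel transport from the base point.

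If $z_i\in X$, let $\psi_\xi$ act on $T_i$ as the shape operator $A_\xi:T_i\to T_{i+1}$ at $z_i$. If $z_i\in Y$, let $\psi_\eta$ act as $B_\eta$. In all other cases let the letters act by zero. By \eqref{eq:ricci}, applied at each pair of consecutive points, $T_1\oplus\dots\oplus T_{n+1}$ is an $\A$-module. The map $T_1\to T_{n+1}$ induced by $w\in\A_n$ is the \emph{value} of $w$ on the chain.

\begin{lemma}\label{lem:span}
Let $z\in X\cup Y$ and $n\geq1$. The tangent space at $z$ is spanned by the images of the values of elements of $\A_n$ on chains that can be continued by $z$. In particular $\A_n\neq0$.
\end{lemma}

\begin{proof}
By induction and symmetry, it is enough to take $n=1$ and $z=y_0$. Suppose $v\in T$ annihilates the images of the shape operators at all points of $X$. Then $f''(t)(v,\cdot)=0$ for all $t$, so $df_t(v)=0$. Thus $v$ is everywhere tangent to $X$, and $v=0$.
\end{proof}

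\begin{prop}\label{prop:prol}
$\h^{(1)}\neq0$.
\end{prop}

\begin{proof}
For $\ell\in\A_3^*$ define $\theta_\ell$ by
\begin{equation}\label{eq:theta}
\la\xi,\theta_\ell(\eta,\eta')\ra=\ell(\psi_\eta\psi_\xi\psi_{\eta'}+\psi_{\eta'}\psi_\xi\psi_\eta).
\end{equation}
For fixed $\eta$, the right side, as a function of $\xi\otimes\eta'$, vanishes on $\h^\perp$. So $\theta_\ell\in\h^{(1)}$. If $\h^{(1)}=0$, every word is skew-symmetric in its letters from $N$. Then $\A_n=0$ for $n>2\dim N+1$, contrary to Lemma \ref{lem:span}.
\end{proof}

\begin{prop}\label{prop:sp}
If $\dim N\geq4$, the holonomy algebra is neither $\mathfrak{sp}(N)$ nor $\mathfrak{csp}(N)$.
\end{prop}

\begin{proof}
Suppose it is, and take $\h=\mathfrak{csp}(N,\omega)$. We shall produce an invariant hypersurface of $N$.

Put $\chi_\eta=\psi_\eta+\psi_{\omega(\eta,\cdot)}$. The relations of $\A$ give
\begin{equation}\label{eq:heis}
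[\chi_\eta,\chi_{\eta'}]=\omega(\eta,\eta')\,\kappa
\end{equation}
for some $\kappa\in\A_2$. Every vector of $N$ is orthogonal to a pair $\eta,\eta'$ with $\omega(\eta,\eta')=1$, so $\kappa$ commutes with all $\chi_\eta$.

Consider the rank of the value of $\chi_\eta^n$ for generic $\eta$ and a generic chain of length $n$. It cannot increase when the chain is prolonged. So it equals a constant $r$ for all $n\geq m$, say. We claim $r>0$. Otherwise $\chi_\eta^m$ acts by zero on all chains, and by \eqref{eq:heis} so does $\kappa^m$. A product of $n$ of the $\chi$'s is a linear combination of elements $\kappa^j\chi_\eta^{n-2j}$, so it would act by zero for $n\geq3m$. This contradicts Lemma \ref{lem:span}.

Take a long generic chain. For $i>m+2$ and generic $\eta$, the space
\[
I_i=\chi_\eta^mT_{i-m}=\chi_\eta^{m+1}T_{i-m-1}=\chi_\eta^{m+2}T_{i-m-2}
\]
has dimension $r$. By \eqref{eq:heis}, each derivative of $\chi_\eta^{m+2}$ with respect to $\eta$ lies in $\chi_\eta^m\A_2$, and so maps $T_{i-m-2}$ into $I_i$. Hence $I_i$ does not depend on $\eta$. All $\chi_\eta$ map $I_i$ to $I_{i+1}$, and the determinant $d_i(\eta)$ of this map is a non-zero homogeneous polynomial of degree $r$.

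Restrict \eqref{eq:heis} to $I_i$, multiply on both sides by the inverse of $\chi_\eta$, and take traces. This shows that $d\log(d_i/d_{i+1})=\varphi\,\vartheta$, where $\varphi$ is a function and $\vartheta=\omega(\eta,d\eta)$. Since $d(\varphi\vartheta)=0$ and $\vartheta\wedge d\vartheta\neq0$, we get $\varphi=0$. So the hypersurface $D_i=\{d_i=0\}$ is independent of $i$.

As a subset of the normal space at $z_i$, the hypersurface $D_i$ depends only on $z_{i-m},\dots,z_i$. Fix two such generic segments, separated in the chain by five points of which the first lies in $Y$. Parallel transport along the chain takes the first hypersurface to the second. This holds for a generic choice of the five points, hence by continuity for every choice. Taking them to be $y_0,x_0,y,x,y_0$, we find a hypersurface of $N$ invariant under all $\tau(t,t')$. By Lemma \ref{lem:graph} it is invariant under $Sp(N)$. This is impossible, as $Sp(N)$ is transitive on $N\setminus\{0\}$.
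\end{proof}

\section{The geometry of the graded case}

We keep the assumptions of Section 4, and suppose in addition that $\h$ is of graded type.

\subsection{Long words}
By Theorem \ref{thm:cartan}, each map $\theta_\ell$ in \eqref{eq:theta} has the form $\{\eta\xi_0\eta'\}$. Moreover $\la\xi,\{\eta\xi_0\eta'\}\ra=\la\xi_0,\{\eta\xi\eta'\}\ra$. Together with the mirror statement, this shows that there are elements $\psi'_\eta,\psi'_\xi\in\A_3$, linear in $\eta$ and $\xi$, such that
\begin{equation}\label{eq:prime}
\psi_\eta\psi_\xi\psi_{\eta'}+\psi_{\eta'}\psi_\xi\psi_\eta=\psi'_{\{\eta\xi\eta'\}},\qquad
\psi_\xi\psi_\eta\psi_{\xi'}+\psi_{\xi'}\psi_\eta\psi_\xi=\psi'_{\{\xi\eta\xi'\}}.
\end{equation}
The left sides are the double commutators $[[\psi_\eta,\psi_\xi],\psi_{\eta'}]$ and $[[\psi_\xi,\psi_\eta],\psi_{\xi'}]$. So an $\A$-module on which $\psi'=\psi$ is a $\g$-module, and it is the sum of a short and a trivial module. Conversely, a short module is an $\A$-module with $\psi'=\psi=\rho$.

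For $\xi,\eta$ as in \eqref{eq:rankone} we have
\[
\la\xi,\eta\ra\,\psi'_\xi\psi_\eta=\psi_\xi\psi_\eta\psi_\xi\psi_\eta=\la\xi,\eta\ra\,\psi_\xi\psi'_\eta .
\]
On the product of the two orbits $\la\xi,\eta\ra$ is generically non-zero, and the orbits span $N^*$ and $N$. Hence, for all $\xi$ and $\eta$,
\begin{equation}\label{eq:shift}
\psi'_\xi\psi_\eta=\psi_\xi\psi'_\eta,\qquad\text{and similarly}\qquad\psi'_\eta\psi_\xi=\psi_\eta\psi'_\xi .
\end{equation}

For $n\geq3$ define $\sigma:\A_n\to\A_{n+2}$ by putting a prime on one letter of each word. By \eqref{eq:shift} the choice of the letter is irrelevant. The map respects each quadratic relation, since the prime can be put on a letter not involved in it. It commutes with left and right multiplications, and with the reversal of words $w\mapsto\check w$.

\begin{lemma}\label{lem:stable}
There is $n_0$ such that $\sigma:\A_n\to\A_{n+2}$ is bijective for all $n\geq n_0$.
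\end{lemma}

\begin{proof}
By \eqref{eq:prime}, modulo $\sigma\A_n$ a word of length $n+2$ is skew-symmetric in its letters from $N$. So $\sigma$ is onto for large $n$. Then $\dim\A_{n+2}\leq\dim\A_n$, and equality holds eventually.
\end{proof}

Put $\hat\A=\A_{\geq n_0}/(\sigma-1)\A_{\geq n_0}$. This is an algebra and an $\A$-bimodule on which $\psi'=\psi$. For each $n\geq n_0$, the projection $\A_n\oplus\A_{n+1}\to\hat\A$ is bijective.

\begin{lemma}\label{lem:cocycle}
Let $\E$ be a short module, and let $c:N^*\to\E_-$ be a linear map with $\sum\rho(\eta_i)c(\xi_i)=0$ whenever $\sum\xi_i\otimes\eta_i\in\h^\perp$. Then $c(\xi)=\rho(\xi)e$ for a unique $e\in\E_+$. The mirror statement also holds.
\end{lemma}

\begin{proof}
Make $\C v\oplus\E$ an $\A$-module by $\psi_\xi v=c(\xi)$ and $\psi_\eta v=0$. By \eqref{eq:shift},
\[
\psi_\eta\psi'_\xi v=\psi'_\eta\psi_\xi v=\psi_\eta\psi_\xi v\qquad\text{for all }\eta.
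\]
So $\psi'_\xi v=\psi_\xi v$, and clearly $\psi'_\eta v=0$. Thus $\C v\oplus\E$ is a $\g$-module. By Weyl's theorem $v-e$ is invariant for some $e\in\E$, and $e\in\ker\rho(N)=\E_+$. Uniqueness holds because $\E_+\cap\ker\rho(N^*)=0$.
\end{proof}

\subsection{The second fundamental form}
Let $E=(\Nul^{y_0})^\circ\subset T$, so that $E^*=T^*/\Nul^{y_0}$ and $B_\eta$ maps $E^*$ to $E$.

\begin{Mlemma}\label{lem:main}
The space $\E=E\oplus E^*$ is a short module with $\E_+=E$ and $\E_-=E^*$, in such a way that $\rho(\eta)=B_\eta$ and the maps $\rho(\xi):E\to E^*$ are symmetric. Likewise, for each $x\in X$, the space $\E_x=(T_x/\Nul_x)\oplus(T_x/\Nul_x)^*$ is a short module in which $\xi$ acts as $A_\xi$.
\end{Mlemma}

\begin{proof}
By symmetry we prove only the first statement. Let $n\geq n_0$ be odd. By Lemma \ref{lem:span} there are finitely many chains of length $n$, beginning and ending in $X$, such that evaluation gives a surjection
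\[
\pi:\A_n\otimes F\to T^*.
\]
Here $F$ is the direct sum of the tangent spaces at the initial points.

Follow one of these chains, pass through $y_0$, and return along another one, or the same one, backwards. This is a chain of length $2n+1$. Since shape operators are symmetric, evaluation on such chains gives linear forms $\ell_{v,v'}$ on $\A_{2n+1}$, bilinear in $v,v'\in F$, with
\begin{equation}\label{eq:ell}
\la\pi(w\otimes v),B_\eta\,\pi(w'\otimes v')\ra=\ell_{v,v'}(\check w\,\psi_\eta\,w'),\qquad\ell_{v,v'}(w'')=\ell_{v',v}(\check w'').
\end{equation}
Regard $\ell_{v,v'}$ as a form on $\hat\A$ which vanishes on words of even length.

Let $\hat\A^\circ\subset\hat\A$ be spanned by the words whose rightmost letter comes from $N^*$; the other words have value zero on our chains. Left multiplication makes $\F=\hat\A^\circ\otimes F$ a $\g$-module. It is short, because $\A_1\F=\F$. Its parts $\F_-$ and $\F_+$ are represented by the words of length $n$ and $n+1$, respectively, so $\pi$ maps $\F_-$ onto $T^*$. Define a symmetric bilinear form on $\F$ by
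\[
b(w\otimes v,w'\otimes v')=\ell_{v,v'}(\check ww').
\]
Both $\F_+$ and $\F_-$ are isotropic, and all $\rho(\xi)$ and $\rho(\eta)$ are symmetric for $b$. So $\E=\F/\operatorname{rad}b$ is a short module, in which $\E_+$ and $\E_-$ are dual to each other.

By \eqref{eq:ell}, $b(u,\rho(\eta)u')=\la\pi u,B_\eta\pi u'\ra$ for $u,u'\in\F_-$. Since $\F_+=\rho(N)\F_-$, a vector $u\in\F_-$ lies in $\operatorname{rad}b$ exactly when $\pi u\in\Nul^{y_0}$. Thus $\pi$ identifies $\E_-$ with $E^*$. Then $\E_+=E$ and $\rho(\eta)=B_\eta$.
\end{proof}

Since $Y$ is not a cylinder, $E\neq0$ for generic $y_0$. So $\g$ is not $\mathfrak e_6$ or $\mathfrak e_7$.

Define $\h$-equivariant symmetric maps $\mu:E\times E\to N$ and $\mu':E^*\times E^*\to N^*$, both with zero radical, by
\[
\la\xi,\mu(e,e_1)\ra=\la\rho(\xi)e,e_1\ra,\qquad\la\mu'(e',e_1'),\eta\ra=\la\rho(\eta)e',e_1'\ra .
\]
Let $\J$ be the space of those $C\in\operatorname{End}E$ for which $\mu(C\,\cdot,\cdot)$ is symmetric, and define $\J'\subset\operatorname{End}E^*$ in the same way from $\mu'$. By Lemma \ref{lem:short}(1), $C\oplus C^\top$ is an endomorphism of $\E$ for every $C\in\J$.

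By \eqref{eq:linear} and Lemma \ref{lem:cocycle}, there is a holomorphic map $\phi$ with values in $E$ such that
\begin{equation}\label{eq:phi}
df_t(e)=\mu(\phi(t),e)\qquad\text{for all }e\in E .
\end{equation}
The next lemma says that the nullity is non-degenerate.

\begin{lemma}\label{lem:nondeg}
For a generic base point, $T=\Nul_{x_0}\oplus E$.
\end{lemma}

\begin{proof}
Fix $y_0$, and identify each $T_x$ with $T$ by the graph coordinates. Let $Z_x=\Nul_x\cap E$, the kernel of the projection $\iota:E\to T/\Nul_x$. Apply Lemma \ref{lem:cocycle} to $\E_x$ and the maps $\eta\mapsto\iota B_\eta e'$, which is allowed by \eqref{eq:ricci}. It shows that $\iota$ extends to a map $\E\to\E_x$ which respects the decompositions and commutes with $N$. This map is a homomorphism, by Lemma \ref{lem:short}(1). So $Z_x$ is the plus part of a short submodule of $\E$.

We work on an open set where $\Nul_x$ and $Z_x$ have constant dimension. Let $z$ be a local section of $Z$. Differentiating $f''(z,\cdot)=0$ gives
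\[
f''(\partial_vz,v_1)=-f'''(z,v,v_1).
\]
The right side is symmetric in $v,v_1$. Hence $C_zv=\partial_vz$ defines an endomorphism of $T/\Nul_x$, which depends linearly on $z(x)$ alone and makes each $A_\xi C_z$ symmetric. So $C_z\oplus C_z^\top$ is an endomorphism of $\E_x$.

Suppose that $\rho(\xi)z(x)=0$ with $\xi\neq0$. By \eqref{eq:phi},
\[
\la\xi,f'''(z,v,v_1)\ra=\la\rho(\xi)z,\phi''(v,v_1)\ra=0 .
\]
Thus $A_\xi C_z=0$, and $C_z=0$ by Lemma \ref{lem:short}(3). By Lemma \ref{lem:short}(2), it follows that $C_z=0$ for all $z$. In other words, $\partial_vz\in Z_x$, and $Z_x$ does not depend on $x$. Its elements satisfy $f''(t)(z,\cdot)=0$ for all $t$, so they are everywhere tangent to $X$. Therefore $Z_x=0$.

In particular $\dim\Nul_x\leq\dim\Nul^y$ generically. By symmetry equality holds, and the lemma follows.
\end{proof}

\subsection{The equations of the pair}
Choose a generic base point and put $\K=\Nul_{x_0}$. Then $T=\K\oplus E$ and $T^*=\K^*\oplus E^*$, with $\K^*=\Nul^{y_0}$. Write $t=(u,e)$ and $t'=(u',e')$.

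\begin{prop}\label{prop:equations}
There are invertible $c_0\in\J$ and $c_0'\in\J'$, and injective linear maps $S:\K\to\J$ and $S':\K^*\to\J'$, such that
\begin{equation}\label{eq:fg}
f=\tfrac12\,\mu\big((c_0+S(u))^{-1}e,e\big),\qquad g=\tfrac12\,\mu'\big((c_0'+S'(u'))^{-1}e',e'\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:phi} and the symmetry of $f''$, the restriction $d\phi|_E$ lies in $\J$ at every point. Hence so do the maps $\phi''(e,\cdot)|_E$. Let $e\in E$ satisfy $\rho(\xi)e=0$ with $\xi\neq0$. For all $e_1\in E$,
\[
\rho(\xi)\phi''(e,e_1)=\big(\phi''(e_1,\cdot)|_E\big)^\top\rho(\xi)e=0 .
\]
By Lemma \ref{lem:short}(2) and (3), $\phi''$ vanishes on $E\times E$. Moreover $f$ and $df$ vanish on the nullity leaf $e=0$. So $\phi=C(u)e$ and $f=\frac12\mu(C(u)e,e)$, with $C(u)\in\J$. The map $C(0)$ is invertible because $E\cap\K=0$.

By \eqref{eq:phi} the nullity is contained in $\ker d\phi$, and the two have the same dimension. So the fibres of $\phi$, which are the graphs of the maps $u\mapsto C(u)^{-1}e$, are affine. This means that $C(u)^{-1}=c_0+S(u)$ with $S$ linear. A vector in $\ker S$ is everywhere tangent to $X$, so $S$ is injective.

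At the base point $A_\xi$ is zero on $\K$ and equals $C(0)^\top\rho(\xi)$ on $E$. So the second equation of \eqref{eq:linear} and Lemma \ref{lem:cocycle} give $dg_{t'}(e')=\mu'(\phi'(t'),e')$ for $e'\in E^*$. The same argument then applies to $g$.
\end{proof}

So far we have used only the first derivatives of $\tau$ along $t=0$ and $t'=0$. Now substitute \eqref{eq:fg} in \eqref{eq:tau}. With dual bases $u_j$ and $u^j$ of $\K$ and $\K^*$, we get $\tau=1+R+G$, where
\begin{equation}\label{eq:RG}
\la\xi,R\eta\ra=\la\rho(\xi)\phi,\rho(\eta)\phi'\ra,\qquad
G=\tfrac14\sum_j\mu\big(S(u_j)\phi,\phi\big)\otimes\mu'\big(S'(u^j)\phi',\phi'\big).
\end{equation}
Here $\phi\in E$ and $\phi'\in E^*$ are arbitrary small vectors. The terms of $\log\tau$ that are quadratic in $\phi$ give
\begin{equation}\label{eq:quadratic}
G(\phi,\phi')-\tfrac12R(\phi,\phi')^2\in\h\qquad\text{for all }\phi\in E,\ \phi'\in E^*.
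\end{equation}
Note that $\la\xi,R\eta\ra=\la\rho([\eta,\xi])\phi,\phi'\ra$. So $R(\phi,\phi')$ is the element of $\h$ which is dual, under the invariant form, to $x\mapsto\la\rho(x)\phi,\phi'\ra$. Since $\h$ acts faithfully on $E$, these elements span $\h$. Hence \emph{the holonomy algebra is all of $\h$}.

\begin{lemma}\label{lem:clifford}
Let $\g=\mathfrak{so}_{n+2}$ with $n\geq5$. Then either $n=6$ and $E$ is a multiple of one half-spin module of $\mathfrak{so}_6$, or $n=10$ and $E$ is a half-spin module of $\mathfrak{so}_{10}$.
\end{lemma}

\begin{proof}
Let $n=2m$ or $2m+1$. The weights of $N$ are $\varepsilon_0\pm\varepsilon_i$ for $1\leq i\leq m$, together with $\varepsilon_0$ if $n$ is odd. Those of $E$ have the form $\frac12(\varepsilon_0\pm\varepsilon_1\pm\dots\pm\varepsilon_m)$. For a diagonal element of $\h=\mathfrak{co}_n$, the sum of the two eigenvalues on $\varepsilon_0\pm\varepsilon_i$ is independent of $i$. If $n$ is odd, this sum is twice the eigenvalue on $\varepsilon_0$.

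Decompose $E$ into irreducible summands, choose in each a basis of weight vectors $\phi_j$, and let $\phi_j'$ be the dual basis. If $\phi_j$ has weight $\lambda_j$, then $R(\phi_j,\phi_j')$ acts on the weight $\gamma$ of $N$ by $(\lambda_j,\gamma)$. Its eigenvalues are thus $1$ and $0$ on each pair $\varepsilon_0\pm\varepsilon_i$, and $\frac12$ on $\varepsilon_0$.

Let $n$ be odd. As $m\geq2$, the weight $2\lambda_j$ does not occur in $N$, so $G(\phi_j,\phi_j')=0$. Then $R^2\in\h$ by \eqref{eq:quadratic}. This is false, since $1+0\neq2\cdot\frac14$.

So $n=2m$ with $m\geq3$. Suppose $\lambda_1$ and $\lambda_2$ differ in $d$ signs, where $1\leq d\leq m-2$. Put $\phi=\phi_1+\phi_2$ and $\phi'=\phi_1'+\phi_2'$. None of $2\lambda_1$, $2\lambda_2$, $\lambda_1+\lambda_2$ is a weight of $N$, so $G=0$. Assume that $d\neq2$, or that $\phi_1$ and $\phi_2$ lie in different summands. Then $R(\phi_1,\phi_2')=R(\phi_2,\phi_1')=0$. The eigenvalues of $R^2$ on $\varepsilon_0\pm\varepsilon_i$ add up to $4$ where the signs agree, and to $2$ where they differ. This contradicts \eqref{eq:quadratic}.

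The case $d=1$ shows that only one half-spin module occurs in $E$. Since $\mu\neq0$, two weights of $E$ differ in $m-1$ signs, so $m$ is odd. The case $d=4$ excludes $m\geq7$. For $m=5$, the case $d=2$ shows that $E$ is irreducible.
\end{proof}

\subsection{The classification}
For each entry of \eqref{table}, let $Y_0\subset V^*$ be the variety defined by the same rank condition as $X_0$.

\begin{lemma}\label{lem:models}
Near a generic point, $(X_0,Y_0)$ is a dual pair without cylinders, its holonomy algebra is the algebra $\h$ of \eqref{table}, and $\dim\K=\dim\J$.
\end{lemma}

\begin{proof}
The intersection of the tangent spaces of $X_0$ is a proper $\mathfrak s$-invariant subspace of $V$, hence zero. The same holds for $Y_0$.

In type I write $V=U_1\otimes U_2$. A point $x$ of rank $k$ determines subspaces $F_i\subset U_i$ of dimension $k$, with $V/T_x=(U_1/F_1)\otimes(U_2/F_2)$. A point $y$ of rank $k$ determines subspaces $L_i\subset U_i$ of codimension $k$, with $N^y=L_1\otimes L_2$. Generically, $N^y\to V/T_x$ is a tensor product of two isomorphisms. In types II and III it is, in the same way, the symmetric or exterior square of an isomorphism. In type IV, the stabilizer of a pair of lines $[x],[y]$ with $\la x,y\ra\neq0$ splits $V$ as $\C\oplus\C^{16}\oplus\C^{10}$, with $T_x=\C\oplus\C^{16}$ and $N^y=\C^{10}$. The stabilizers of $[x]$ and of $[y]$ preserve conformal structures on $V/T_x$ and on $N^y$. These correspond under the projection, being invariant under $\operatorname{Spin}_{10}$. In all cases the holonomy algebra lies in $\h$. As noted after \eqref{eq:quadratic}, it then equals $\h$.

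In types I--III, a block matrix $\left(\begin{smallmatrix}c&e_1\\e_2&\nu\end{smallmatrix}\right)$ with $c$ invertible of size $k$ has rank $k$ exactly when $\nu=e_2c^{-1}e_1$. So $\K$ is the space of general, symmetric or skew $k\times k$ matrices, and $\J$ has the same dimension by Schur's lemma. In type IV, $X_0$ is given by $\nu=c^{-1}\Gamma(e,e)$, where $\Gamma:S^2\C^{16}\to\C^{10}$ is the equivariant map. Here both $\K$ and $\J$ are lines.
\end{proof}

\begin{theorem}\label{thm:pairs}
Let $(X,Y)$ be a dual pair without cylinders whose holonomy algebra lies in an algebra of graded type. Then $V$ can be identified with a space in \eqref{table} so that $X$ and $Y$ are open parts of translates of $X_0$ and $Y_0$.
\end{theorem}

\begin{proof}
Recall that $\mu$ is equivariant and has zero radical. By Section \ref{sec:short} and Lemma \ref{lem:clifford}, the possibilities for $(N,E,\mu)$ are these.
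\begin{enumerate}
\item[I.] $N=\C^p\otimes\C^q$ and $E=(\C^p\otimes F_1)\oplus(\C^q\otimes F_2)$, with $\mu$ given by a perfect pairing of $F_1$ and $F_2$.
\item[II.] $N=S^2\C^p$ and $E=\C^p\otimes F$, with $\mu$ given by a non-degenerate symmetric form on $F$.
\item[III.] $N=\Lambda^2\C^p$, $p\geq4$, and $E=\C^p\otimes F$, with $\mu$ given by a symplectic form on $F$.
\item[IV.] $N=\C^{10}$, $E=\C^{16}$ and $\mu=\Gamma$.
\end{enumerate}
So $(N,\h,E,\mu)$ is isomorphic to the corresponding datum of one of the pairs $(X_0,Y_0)$, where in types I--III we take $k=\dim F_i$ or $k=\dim F$. We identify the two. By Lemma \ref{lem:short}(1), $\mu$ determines $\rho$. Hence the two pairs have the same $\mu'$, $\J$, $\J'$ and $R$.

By \eqref{eq:RG}, $G$ depends linearly and injectively on the tensor
\[
\Theta=\sum_jS(u_j)\otimes S'(u^j)\in\J\otimes\J'.
\]
Let $\Theta_0$ and $G_0$ be the corresponding objects for $(X_0,Y_0)$. By \eqref{eq:quadratic}, $G-G_0$ takes its values in $\h$. It is equivariant in $\phi$ and $\phi'$ separately, so its values span a submodule of the irreducible $(\h\oplus\h)$-module $N\otimes N^*$. Since $\h\neq\mathfrak{gl}(N)$, this submodule is zero. Thus $\Theta=\Theta_0$.

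The tensor $\Theta_0$ is non-degenerate, by Proposition \ref{prop:equations} and Lemma \ref{lem:models}. So $S$ and $S'$ are bijective, and they carry the duality of $\K$ and $\K^*$ to the duality of $\J$ and $\J'$ defined by $\Theta_0$. We obtain $V=\J\oplus E\oplus N$ and $V^*=\J'\oplus E^*\oplus N^*$, with the same pairing for both pairs. By \eqref{eq:fg}, after translating by $c_0$ and $c_0'$, both pairs are given by the equations
\[
\nu=\tfrac12\mu(c^{-1}e,e),\qquad\nu'=\tfrac12\mu'(c'^{-1}e',e').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\h$ be the holonomy algebra of a dual pair $(X,X^\flat)$ of $M$. It is irreducible. By Proposition \ref{prop:prol}, Theorem \ref{thm:cartan} and Proposition \ref{prop:sp}, it is $\mathfrak{gl}(N)$, $\mathfrak{sl}(N)$, or of graded type. The traces of the normal and the tangent curvature are opposite. So the first two cases give (1).

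In the third case Theorem \ref{thm:pairs} applies. After a translation, $X$, and by analyticity $M$, is an open part of $X_0$. The cone $X_0^\flat$ is then a translate of $Y_0$. It equals $Y_0$, because a cone with two vertices is a cylinder. The Lie algebra of the linear group preserving $Y_0$ consists of the transposes of the elements of $\mathfrak s$. That of $X_0^\flat$ consists of the transposes of their adjoints. So the Hermitian form is admissible, and (2) holds.

Conversely, for an admissible form, $X_0^\flat$ is an $\mathfrak s$-invariant irreducible variety of the dimension of $Y_0$, and so it equals $Y_0$. The diagonal is Zariski dense in $X_0\times Y_0$, so Lemma \ref{lem:models} applies at its generic points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $M\subset\C^{r,s}$ be the preimage of $\bar M$. It is a complex submanifold with non-degenerate metric, and it is a cylinder exactly when $\bar M$ is a cone. The normal bundle of $M$, with its connection, descends to $\bar M$. It differs from the normal bundle of $\bar M$ by tensoring with the tautological line bundle. So the two restricted holonomy groups agree up to unit scalars (compare \cite[Section 3]{CO}), and $M$ falls under Theorem \ref{thm:main}(2). No translation is needed, since $0$ is a vertex of $M$ and $X_0$ has only one vertex.

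If $\bar M$ has zero index of relative nullity, the nullity of $M$ is the radial line. Then $\dim\K=1$. This leaves $k=1$ in types I and II, $k=2$ in type III, and type IV.
\end{proof}

\begin{rem}\label{rem:CH}
A submanifold with zero index of relative nullity is never a cone. In $\C H^n$ its normal holonomy is irreducible, by \cite{AD}. On the other hand, the matrices in \eqref{table} have size at least $3$, and at least $6$ in type III. So the list in the introduction shows that no admissible form has exactly one positive or exactly one negative direction. Theorem \ref{thm:proj} therefore implies that the normal holonomy is transitive, which is the main theorem of \cite{CO}.
\end{rem}

\end{document}
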